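\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vn}{{\bf v}_n(\alpha)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of the weak error rate for rough volatility]{A short proof of the weak error rate for rough mean-reverting stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfonsi and Kebaier proved that, when the volatility is a function of a rough Ornstein-Uhlenbeck process, the Euler scheme with integrated kernels has weak order $\min(3\alpha-1,1)$ for polynomial test functions, up to a logarithm at $\alpha=2/3$. We give a short proof of this theorem. A Girsanov transform removes the mean reversion from both the model and the scheme. One interpolation between two finite-dimensional Gaussian laws then compares the schemes with $n$ and $2n$ steps. The argument also covers $\mathcal C^4$ test functions, $\mathcal C^2$ coefficients and nonlinear mean reversion.
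\end{abstract}

\maketitle

\section{Introduction}

Rough volatility models describe the volatility of an asset by a process that is less regular than Brownian motion, as suggested by the empirical study of Gatheral et al.~\cite{GJR}. A basic mean-reverting example is the rough Stein-Stein model, see Abi Jaber~\cite{AJ}. The strong order of Euler schemes in such models is the Hurst exponent, which is small in practice. The case for Monte Carlo pricing therefore rests on estimates of the weak error.

Let $\alpha\in(1/2,1]$ and $K(t)=\mathbf 1_{t>0}\,t^{\alpha-1}/\Gamma(\alpha)$. Let $W$ and $W^\bot$ be independent Brownian motions, and $B=\rho W+\sqrt{1-\rho^2}\,W^\bot$ with $\rho\in[-1,1]$. Given $x_0,L_0\in\R$, $\sigma>0$ and functions $b,f,\mu:\R\to\R$, the log-price $L$ and the volatility factor $X$ solve
\begin{equation}\label{model}
\begin{cases}
L_t=L_0+\int_0^t b(X_s)\,ds+\int_0^t f(X_s)\,dB_s,\\[2pt]
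X_t=x_0+\int_0^tK(t-s)\mu(X_s)\,ds+\sigma\int_0^tK(t-s)\,dW_s .
\end{cases}
\end{equation}
The process $X$ is a rough Ornstein-Uhlenbeck process when $\mu(x)=\kappa_1+\kappa_2x$. Fix $T>0$ and put $\eta_n(t)=\frac Tn\lfloor nt/T\rfloor$. The Euler scheme with integrated kernels is
\begin{equation}\label{scheme}
\begin{cases}
\check L^n_t=L_0+\int_0^t b(\check X^n_{\eta_n(s)})\,ds+\int_0^t f(\check X^n_{\eta_n(s)})\,dB_s,\\[2pt]
\check X^n_t=x_0+\int_0^tK(t-s)\mu(\check X^n_{\eta_n(s)})\,ds+\sigma\int_0^tK(t-s)\,dW_s .
\end{cases}
\end{equation}

The first results on $\E[\Phi(\check L^n_T)]-\E[\Phi(L_T)]$ concern the case $\mu=b=0$. For linear $f$, the order $\alpha$ is due to Bayer et al.~\cite{BHT} and Bayer et al.~\cite{BFN}. For linear $f$ or cubic $\Phi$, Gassiat~\cite{Gassiat} found the rate\footnote{We write $1+\log n$ instead of the usual $\log n$ so that the rate does not vanish at $n=1$.}
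\begin{equation*}
\vn=\begin{cases} n^{-1}&\text{if }\alpha\in(2/3,1],\\ n^{-1}(1+\log n)&\text{if }\alpha=2/3,\\ n^{1-3\alpha}&\text{if }\alpha\in(1/2,2/3).\end{cases}
\end{equation*}
Friz et al.~\cite{FSW} reached all polynomials $\Phi$ by expanding the moments of $L_T$ in iterated singular integrals, and showed that the exponent is optimal. Bonesini et al.~\cite{BJP} treated $\Phi\in\mathcal C^5$ and $f\in\mathcal C^3$ by means of path-dependent PDEs. The mean-reverting case was settled by Alfonsi and Kebaier~\cite[Theorem 4.1]{AK}. They obtain the rate $\vn$ for affine $\mu$, polynomial $\Phi$, and $b,f\in\mathcal C^\infty$ with all derivatives of exponential growth. Their proof extends the expansion of~\cite{FSW}, and requires fine comparisons of the means, covariances and Malliavin derivatives of $X$ and $\check X^n$. The general weak convergence results of~\cite{BF,DYJ} assume nonsingular kernels and do not cover $\alpha<1$.

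We give here a short, self-contained proof of the theorem of Alfonsi and Kebaier, under weaker assumptions (Theorem~\ref{thm_main}). It rests on two observations. First, a change of measure turns both $X$ and $\check X^n$ into the same driftless process, so that the discretisation error of the volatility never has to be estimated. Second, it is then enough to compare the schemes with $n$ and $2n$ steps, and these are one and the same function of two Gaussian vectors. Interpolating between the two covariance matrices writes the difference as three explicit sums, whatever the test function. There is no moment expansion and no induction. Beyond Girsanov's theorem and Burkholder's inequality, the only tool is Gaussian integration by parts in finite dimension.

Several ingredients are borrowed. Girsanov's theorem is a classical device for Euler schemes with additive noise, see for example~\cite{Mack,SYZ}. The interpolation formula goes back to Price~\cite{Price} and Slepian~\cite{Slepian}. It is applied in~\cite{FSW,AK} to finitely many values of the volatility, inside each term of the moment expansion, whereas we apply it to the joint law of the whole discrete volatility path and of the Brownian increments. The use of integration by parts for weak errors comes from Cl\'ement et al.~\cite{CKL}, and was brought to rough volatility in~\cite{BFN,Gassiat}. Our treatment of the term $\cE_3$ below, by a diagonal value plus a H\"older remainder, follows Gassiat~\cite{Gassiat}, and Lemma~\ref{lem_cov} is a discrete form of his kernel and covariance estimates.

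Section~\ref{Sec_reduction} introduces the Gaussian vectors and removes the mean reversion. Section~\ref{Sec_main} states and proves the main theorem. The appendices contain the two Gaussian identities that we use and the elementary proof of Lemma~\ref{lem_cov}.

\section{Reduction to the driftless rough Volterra process}\label{Sec_reduction}

We write $\mathcal C^2_{\exp}$ for the set of $\mathcal C^2$ functions $g$ on $\R$ such that $|g(x)|+|g'(x)|+|g''(x)|\le Ce^{C|x|}$ for some $C$. Throughout the paper we assume that
\begin{equation}\label{hyp}
b,f,\mu\in\mathcal C^2_{\exp}\quad\text{and}\quad\mu\text{ is Lipschitz.}
\end{equation}
The equation for $X$ then has a unique continuous solution, obtained path by path by Picard iteration. We set $a=\mu/\sigma$ and define three $\R^2$-valued functions with components in $\mathcal C^2_{\exp}$:
\[
g_0=\bigl(b-\rho fa,\,-\tfrac12a^2\bigr),\qquad g_1=(\rho f,\,a),\qquad g_2=\bigl(\sqrt{1-\rho^2}\,f,\,0\bigr).
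\]
Let $Z_t=x_0+\sigma\int_0^tK(t-s)\,dW_s$. For $n\in\N^*\cup\{\infty\}$, with $\eta_\infty(t)=t$, let
\[
S^n=(S^n_1,S^n_2)=\int_0^Tg_0(Z_{\eta_n(t)})\,dt+\int_0^Tg_1(Z_{\eta_n(t)})\,dW_t+\int_0^Tg_2(Z_{\eta_n(t)})\,dW^\bot_t .
\]
The first component will give the log-price, and the second is the logarithm of a Girsanov density. The first subsection connects $S^n$ to $S^{2n}$ by a family of Gaussian laws, and the second expresses the weak error in terms of $S^n$.

\subsection{Gaussian vectors on two nested grids}

Fix $n\in\N^*$, and let $h=T/(2n)$ and $t_i=ih$. The indices $i,j,l$ range over $\{0,\dots,2n-1\}$. Put $\tau^1_i=t_i$ and $\tau^0_i=\eta_n(t_i)$, so that $\tau_i^0$ equals $t_i$ for even $i$ and $t_{i-1}$ for odd $i$. The two Gaussian vectors
\[
G^\varepsilon=\bigl(Z_{\tau_i^\varepsilon},\,W_{t_{i+1}}-W_{t_i},\,W^\bot_{t_{i+1}}-W^\bot_{t_i}\bigr)_{i}\in\R^{6n},\qquad\varepsilon\in\{0,1\},
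\]
have the same mean. For $\theta\in[0,1]$, let $\PP_\theta$ be the Gaussian law on $\R^{6n}$ with this mean and with covariance matrix $(1-\theta)\Cov(G^0)+\theta\Cov(G^1)$. We denote by $\E_\theta$ and $\|\cdot\|_q$ its expectation and its $L^q$ norm, and by $(z_i,\xi^1_i,\xi^2_i)_i$ the coordinates of $\R^{6n}$. The constants $C$ below never depend on $n$, on $\theta$ or on the indices. In $L^q$ bounds they may depend on $q$.

Under $\PP_\theta$, let
\[
c_{ij}=\Cov(z_i,z_j),\qquad k_{ij}=\Cov(z_i,\xi_j^1).
\]
These are affine functions of $\theta$, and we write $\delta c_{ij}$ and $\delta k_{ij}$ for their slopes. The following properties hold for $\theta\in\{0,1\}$, and hence for all $\theta$. The $\xi_i^\nu$ are i.i.d.\ with law $\mathcal N(0,h)$. Each $z_i$ has mean $x_0$ and variance at most $\Var(Z_T)$, and is uncorrelated with every $\xi_j^2$. Finally, $k_{ij}=0$ for $j\ge i$. In particular, $(\xi_i^1,\xi_i^2)$ is independent of
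\[
\cG_i=\sigma\bigl(z_l,\ l\le i;\ \xi_l^1,\xi_l^2,\ l<i\bigr).
\]

The next lemma contains all that we need to know about the kernel. It is proved in Appendix~\ref{App_proofs}.

\begin{lemma}\label{lem_cov}
For all $i$ and all $j<i$, we have
\begin{gather}
0\le k_{ij}\le Ch\,(t_i-t_j)^{\alpha-1},\label{k_size}\\
\max_l|c_{il}-c_{jl}|+\sum_l|k_{il}-k_{jl}|\le C(t_i-t_j)^{2\alpha-1},\label{holder}\\
|\delta c_{ii}|+\Bigl|\sum_{l<i}\delta k_{il}\Bigr|\le Ch\,t_{i+1}^{2\alpha-2},\label{diag}\\
|\delta c_{ij}|\le Ch\bigl(t_{j+1}^{2\alpha-2}+(t_i-t_j)^{2\alpha-2}\bigr),\qquad|\delta k_{ij}|\le Ch^2(t_i-t_j)^{\alpha-2}.\label{offdiag}
\end{gather}
\end{lemma}

We will combine these bounds with
\begin{equation}\label{sums}
h\sum_{m=1}^{2n}\bigl(t_m^{\alpha-1}+t_m^{2\alpha-2}\bigr)\le C,\qquad
h^3\sum_{j<i}(t_i-t_j)^{3\alpha-3}\le Th^{3\alpha-1}\sum_{m=1}^{2n}m^{3\alpha-3}\le C\vn,
\end{equation}
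where $\sum_{j<i}$ runs over both indices. The last sum is the source of the three regimes in $\vn$.

With the convention $\xi_i^0=h$, define the $\R^2$-valued functions on $\R^{6n}$
\[
Y_i^{(m)}=\sum_{\nu=0}^2g_\nu^{(m)}(z_i)\,\xi_i^\nu\quad(m=0,1,2),\qquad S=(S_1,S_2)=\sum_iY_i^{(0)}.
\]
We also write $Y_i'$ and $Y_i''$ for $Y_i^{(1)}$ and $Y_i^{(2)}$. By construction, \emph{$S$ has the law of $S^n$ under $\PP_0$ and the law of $S^{2n}$ under $\PP_1$.}

\begin{lemma}\label{lem_mom}
For $q\in[2,\infty)$, $m\le2$ and real numbers $(u_i)$, we have
\begin{equation}\label{burk}
\|g_\nu^{(m)}(z_i)\|_q\le C,\qquad\Bigl\|\sum_iu_iY_i^{(m)}\Bigr\|_q\le C\Bigl(h\sum_iu_i^2\Bigr)^{1/2}.
\end{equation}
Moreover, there is $p>1$, independent of $n$ and $\theta$, such that $\|e^{S_2}\|_p\le C$.
\end{lemma}

\begin{proof}
The first bound holds because $z_i$ is Gaussian with bounded mean and variance. For the second, we use the Cauchy-Schwarz inequality on the terms with $\nu=0$. The terms with $\nu=1,2$ are martingale differences for $(\cG_i)$, and we use the inequalities of Burkholder and Minkowski.

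Let $p\in(1,2]$ and $A=h\sum_ia(z_i)^2$. Then
\[
e^{pS_2}=M\,e^{p(p-1)A/2},\qquad\text{with }M=\exp\Bigl(p\sum_ia(z_i)\xi_i^1-\frac{p^2}2A\Bigr).
\]
The vector $r$ with entries $r_i=z_i-h^{-1}\sum_{j<i}k_{ij}\xi_j^1$ is uncorrelated with $\xi^1$, hence independent of it. Put $\hat\xi_i=\xi_i^1-ph\,a(z_i)$. For fixed $r$, the map $\xi^1\mapsto\hat\xi$ is a triangular bijection with unit Jacobian, and $Me^{-|\xi^1|^2/(2h)}=e^{-|\hat\xi|^2/(2h)}$. Thus $\QQ=M\cdot\PP_\theta$ is a probability, under which $(r,\hat\xi)$ has the $\PP_\theta$-law of $(r,\xi^1)$. Consequently,
\[
\hat z_i:=r_i+h^{-1}\sum_{j<i}k_{ij}\hat\xi_j=z_i-p\sum_{j<i}k_{ij}\,a(z_j)
\]
has under $\QQ$ the $\PP_\theta$-law of $z_i$. Since $h^{-1}\sum_jk_{ij}^2\le\Var(z_i)\le C$ and $a$ has linear growth, the Cauchy-Schwarz inequality gives
\[
a(z_i)^2\le C\Bigl(1+\hat z_i^2+h\sum_{j<i}a(z_j)^2\Bigr).
\]
By the discrete Gronwall lemma, $A\le C_0(1+\frac1{2n}\sum_i\hat z_i^2)$, where $C_0$ does not depend on $p\in(1,2]$. Jensen's inequality now yields
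\[
\E_\theta[e^{pS_2}]=\E_{\QQ}\bigl[e^{p(p-1)A/2}\bigr]\le e^{C_0}\max_i\E_\theta\bigl[e^{C_0(p-1)z_i^2}\bigr],
\]
which is bounded as soon as $2C_0(p-1)\Var(Z_T)<1$.
\end{proof}

\subsection{Removing the mean reversion}

\begin{prop}\label{prop_girsanov}
Let $\Phi$ be continuous with polynomial growth, and let $\Psi(x,y)=\Phi(L_0+x)e^y$. Then
\[
\E[\Phi(\check L^n_T)]=\E[\Psi(S^n)]\qquad\text{and}\qquad\E[\Phi(L_T)]=\lim_{n\to\infty}\E[\Psi(S^n)].
\]
\end{prop}

\begin{proof}
The process $Z$ is Gaussian and continuous in $L^2$, and $g_\nu'$ has exponential growth. Hence $S^n\to S^\infty$ in $L^2$ by the It\^o isometry. By Lemma~\ref{lem_mom} with $\theta=0$ and H\"older's inequality, the sequences $e^{S_2^n}$ and $\Psi(S^n)$ are bounded in $L^{p'}$ for $1<p'<p$. They therefore converge in $L^1$ to $e^{S_2^\infty}$ and $\Psi(S^\infty)$. Successive conditioning gives $\E[e^{S_2^n}]=1$ for finite $n$, and so also for $n=\infty$.

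Let $n\in\N^*\cup\{\infty\}$. By Girsanov's theorem, $\hat W_t=W_t-\int_0^ta(Z_{\eta_n(s)})\,ds$ and $W^\bot$ are independent Brownian motions on $[0,T]$ under $e^{S_2^n}\cdot\PP$. With $\hat B=\rho\hat W+\sqrt{1-\rho^2}\,W^\bot$, we have
\begin{align*}
Z_t&=x_0+\int_0^tK(t-s)\mu(Z_{\eta_n(s)})\,ds+\sigma\int_0^tK(t-s)\,d\hat W_s,\\
S_1^n&=\int_0^Tb(Z_{\eta_n(s)})\,ds+\int_0^Tf(Z_{\eta_n(s)})\,d\hat B_s .
\end{align*}
This is~\eqref{scheme} for finite $n$ and~\eqref{model} for $n=\infty$, driven by $(\hat W,W^\bot)$. In both cases the solution is a fixed functional of the noise, given by an explicit recursion or by Picard iteration. Under $e^{S_2^n}\cdot\PP$, the variable $L_0+S_1^n$ thus has the law of $\check L^n_T$, respectively $L_T$.
\end{proof}

\section{Weak error approximation with smooth test functions}\label{Sec_main}

We can now state the main result. Taking $\mu(x)=\kappa_1+\kappa_2x$ and $\Phi$ polynomial gives \cite[Theorem 4.1]{AK}.

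\begin{theorem}\label{thm_main}
Let $\alpha\in(1/2,1]$ and assume~\eqref{hyp}. Let $\Phi\in\mathcal C^4(\R,\R)$ be such that $\Phi,\Phi',\dots,\Phi^{(4)}$ have polynomial growth. Then there is $C\in\R_+$ such that, for all $n\ge1$,
\[
\bigl|\E[\Phi(\check L^n_T)]-\E[\Phi(L_T)]\bigr|\le C\vn .
\]
\end{theorem}

The theorem follows from a comparison of two successive grids.

\begin{prop}\label{prop_step}
Let $N\ge1$, and let $\Psi\in\mathcal C^4(\R^2,\R)$ satisfy
\begin{equation}\label{growth}
|\Psi^{(m)}(x,y)|\le N(1+|x|)^Ne^y,\qquad 0\le m\le4,
\end{equation}
where $\Psi^{(m)}$ is the $m$-th differential. Then $|\E[\Psi(S^{2n})]-\E[\Psi(S^n)]|\le C\vn$ for all $n\ge1$, with a constant that depends on $\Psi$ only through $N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The function $\Psi(x,y)=\Phi(L_0+x)e^y$ satisfies~\eqref{growth} for some $N$. By Propositions~\ref{prop_girsanov} and~\ref{prop_step},
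\[
\bigl|\E[\Phi(\check L^n_T)]-\E[\Phi(L_T)]\bigr|\le\sum_{m\ge0}\bigl|\E[\Psi(S^{2^{m+1}n})]-\E[\Psi(S^{2^mn})]\bigr|\le C\sum_{m\ge0}{\bf v}_{2^mn}(\alpha)\le C\vn.\qedhere
\]
\end{proof}

We prove Proposition~\ref{prop_step} in two steps. Subsection~\ref{Subsec_repr} writes the error as a sum of three terms, and Subsection~\ref{Subsec_analysis} bounds each of them.

We may assume that $\Psi$ has compact support. Indeed, let $\chi\in\mathcal C_c^\infty(\R^2)$ be equal to $1$ near the origin. The functions $\chi(\cdot/R)\Psi$, $R\ge1$, satisfy~\eqref{growth} with a common constant that depends only on $N$, and we can let $R\to\infty$ by dominated convergence. After this reduction, all the functions on $\R^{6n}$ that appear below have exponential growth, so that Lemma~\ref{lem_gauss} applies to them.

We fix $p'\in(1,p)$, with $p$ as in Lemma~\ref{lem_mom}. That lemma, \eqref{growth} and H\"older's inequality give some $q<\infty$ such that, for every random variable $\zeta$,
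\begin{equation}\label{weight}
\bigl\||\Psi^{(m)}(S)|\,\zeta\bigr\|_{p'}\le C\|\zeta\|_q,\qquad0\le m\le4 .
\end{equation}

\subsection{Representation of the weak error}\label{Subsec_repr}

We apply the interpolation formula~\eqref{interp} to the function $\Psi(S)$. The only covariances that depend on $\theta$ are the $c_{ij}$, and the $k_{ij}$ with $j<i$. Since $\partial_{z_i}S=Y_i'$ and $\partial_{\xi_j^1}S=g_1(z_j)$, we obtain
\begin{equation}\label{repr}
\E[\Psi(S^{2n})]-\E[\Psi(S^n)]=\int_0^1(\cE_1+\cE_2+\cE_3)\,d\theta,
\end{equation}
where
\begin{align*}
\cE_1&=\frac12\sum_i\delta c_{ii}\,\E_\theta\bigl[\Psi''(S)(Y_i',Y_i')+\Psi'(S)(Y_i'')\bigr],\\
\cE_2&=\sum_{j<i}\delta c_{ij}\,\E_\theta\bigl[\Psi''(S)(Y_i',Y_j')\bigr],\\
\cE_3&=\sum_{j<i}\delta k_{ij}\,\E_\theta\bigl[\Psi''(S)(Y_i',g_1(z_j))\bigr].
\end{align*}

From now on $\theta$ is fixed. For a centred linear combination $\Lambda$ of the coordinates, let $D_\Lambda$ be the derivative in the fixed direction given by the covariances of $\Lambda$:
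\[
D_\Lambda=\sum_l\Cov(\Lambda,z_l)\,\partial_{z_l}+\sum_l\sum_{\nu=1}^2\Cov(\Lambda,\xi_l^\nu)\,\partial_{\xi_l^\nu}.
\]
Gaussian integration by parts~\eqref{ibp} reads $\E_\theta[\Lambda F]=\E_\theta[D_\Lambda F]$. For $\nu=1,2$, the derivative $D_{\xi_i^\nu}$ vanishes on functions of the coordinates that generate $\cG_i$, and $D_{\xi_i^\nu}S=hV_i^\nu$ with
\[
V_i^1=g_1(z_i)+h^{-1}\sum_{l>i}k_{li}Y_l',\qquad V_i^2=g_2(z_i).
\]
By~\eqref{k_size} and~\eqref{sums}, and then~\eqref{burk}, we have for all $q<\infty$
\begin{equation}\label{V_bound}
h^{-1}\sum_{l>i}k_{li}^2\le C,\qquad\|V_i^\nu\|_q\le C .
\end{equation}
Integrating by parts the factors $\xi_i^1$ and $\xi_i^2$ in $Y_i'$ gives, for $j<i$,
\begin{equation}\label{first_ibp}
\E_\theta\bigl[\Psi''(S)(Y_i',\zeta)\bigr]=h\,\E_\theta[U_i\cdot\zeta],\qquad\zeta\in\{Y_j',\,g_1(z_j)\},
\end{equation}
where $U_i$ is the $\R^2$-valued $\mathcal C^1$ function
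\[
U_i=\Psi''(S)\bigl(g_0'(z_i),\cdot\bigr)+\sum_{\nu=1}^2\Psi'''(S)\bigl(V_i^\nu,g_\nu'(z_i),\cdot\bigr).
\]
Both $\cE_2$ and $\cE_3$ will be controlled by the following bound on the derivatives of $U_i$.

\begin{lemma}\label{lem_U}
Let $\Lambda$ be a centred linear combination of the coordinates that generate $\cG_i$. Put $u_l=\Cov(\Lambda,z_l)$, $d_l^\nu=\Cov(\Lambda,\xi_l^\nu)$ and
\[
[\Lambda]_i=\sum_{l}\bigl(|d_l^1|+|d_l^2|\bigr)+\Bigl(h\sum_lu_l^2\Bigr)^{1/2}+\max_{l\ge i}|u_l| .
\]
Then $\|U_i\|_{p'}\le C$ and $\|D_\Lambda U_i\|_{p'}\le C[\Lambda]_i$, where $C$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{burk}, \eqref{weight} and~\eqref{V_bound}. Since $d_l^\nu=0$ for $l\ge i$, we have
\begin{gather*}
D_\Lambda S=\sum_lu_lY_l'+\sum_l\sum_{\nu=1}^2d_l^\nu g_\nu(z_l),\qquad D_\Lambda\bigl(g_\nu'(z_i)\bigr)=u_i\,g_\nu''(z_i),\\
D_\Lambda V_i^1=u_i\,g_1'(z_i)+h^{-1}\sum_{l>i}k_{li}u_lY_l'',\qquad D_\Lambda V_i^2=u_i\,g_2'(z_i).
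\end{gather*}
By~\eqref{burk} and~\eqref{V_bound}, each of these is bounded by $C[\Lambda]_i$ in every $L^q$. The product rule and~\eqref{weight} give the second bound.
\end{proof}

\subsection{Weak error analysis}\label{Subsec_analysis}

We show that each term of~\eqref{repr} is at most $C\vn$ in absolute value. We use freely that $h\le C\vn$.

\subsubsection{Analysis of $\cE_1$}
We have $\|Y_i'\|_q\le C\sqrt h$ for all $q<\infty$ by~\eqref{burk}, and integration by parts gives
\[
\E_\theta\bigl[\Psi'(S)(Y_i'')\bigr]=h\,\E_\theta\Bigl[\Psi'(S)(g_0''(z_i))+\sum_{\nu=1}^2\Psi''(S)\bigl(V_i^\nu,g_\nu''(z_i)\bigr)\Bigr].
\]
By~\eqref{weight} and~\eqref{V_bound}, each expectation in $\cE_1$ is therefore $O(h)$. From~\eqref{diag} and~\eqref{sums}, we get
\[
|\cE_1|\le Ch^2\sum_it_{i+1}^{2\alpha-2}\le Ch.
\]

\subsubsection{Analysis of $\cE_2$}
Let $j<i$. We use~\eqref{first_ibp} and then integrate by parts the factors $\xi_j^\nu$ in $Y_j'$:
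\[
\E_\theta\bigl[\Psi''(S)(Y_i',Y_j')\bigr]=h^2\,\E_\theta\bigl[U_i\cdot g_0'(z_j)\bigr]+h\sum_{\nu=1}^2\E_\theta\bigl[(D_{\xi_j^\nu}U_i)\cdot g_\nu'(z_j)\bigr].
\]
We have $[\xi_j^2]_i=h$, and $[\xi_j^1]_i\le Ch+Ch(t_i-t_j)^{\alpha-1}$ by~\eqref{V_bound} and~\eqref{k_size}. Since $(t_i-t_j)^{\alpha-1}\ge T^{\alpha-1}$, Lemma~\ref{lem_U} bounds the above expectation by $Ch^2(t_i-t_j)^{\alpha-1}$. From~\eqref{offdiag} and~\eqref{sums}, we get
\[
|\cE_2|\le Ch^3\sum_{j<i}\Bigl(t_{j+1}^{2\alpha-2}(t_i-t_j)^{\alpha-1}+(t_i-t_j)^{3\alpha-3}\Bigr)\le Ch+C\vn .
\]

\subsubsection{Analysis of $\cE_3$}
For $j\le i$, let $\phi_{ij}=\E_\theta[U_i\cdot g_1(z_j)]$. Then $|\phi_{ij}|\le C$, and $\cE_3=h\sum_{j<i}\delta k_{ij}\phi_{ij}$ by~\eqref{first_ibp}. We claim that
\begin{equation}\label{phi_holder}
|\phi_{ij}-\phi_{ii}|\le C(t_i-t_j)^{2\alpha-1}.
\end{equation}
To see this, take $j<i$ and $\Lambda=z_j-z_i$. By~\eqref{holder}, both $[\Lambda]_i$ and $\E_\theta[\Lambda^2]=(c_{ii}-c_{ji})-(c_{ij}-c_{jj})$ are at most $C(t_i-t_j)^{2\alpha-1}$. Taylor's formula gives
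\[
g_1(z_j)-g_1(z_i)=\Lambda\,g_1'(z_i)+\mathcal R,\qquad|\mathcal R|\le C\Lambda^2e^{C(|z_i|+|z_j|)}.
\]
As $\Lambda$ is centred Gaussian, $\|\mathcal R\|_q\le C\,\E_\theta[\Lambda^2]$ for all $q<\infty$. Integrating $\Lambda$ by parts, we find
\[
\phi_{ij}-\phi_{ii}=\E_\theta\bigl[(D_\Lambda U_i)\cdot g_1'(z_i)\bigr]+\Cov(\Lambda,z_i)\,\E_\theta\bigl[U_i\cdot g_1''(z_i)\bigr]+\E_\theta[U_i\cdot\mathcal R],
\]
and~\eqref{phi_holder} follows from Lemma~\ref{lem_U}.

It remains to write $\phi_{ij}=\phi_{ii}+(\phi_{ij}-\phi_{ii})$. By~\eqref{diag}, \eqref{offdiag}, \eqref{phi_holder} and~\eqref{sums},
\begin{align*}
|\cE_3|&\le h\sum_i|\phi_{ii}|\,\Bigl|\sum_{l<i}\delta k_{il}\Bigr|+h\sum_{j<i}|\delta k_{ij}|\,|\phi_{ij}-\phi_{ii}|\\
&\le Ch^2\sum_it_{i+1}^{2\alpha-2}+Ch^3\sum_{j<i}(t_i-t_j)^{3\alpha-3}\le Ch+C\vn .
\end{align*}
The three bounds are uniform in $\theta$. Inserting them in~\eqref{repr} proves Proposition~\ref{prop_step}, and with it Theorem~\ref{thm_main}.\qed

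\appendix

\section{Technical results}

The two identities below are classical, see~\cite{Price,Slepian}. We include the proofs because our covariance matrices are degenerate. A function on $\R^d$ has exponential growth if it is bounded by $Ce^{C|x|}$ for some $C$.

\begin{lemma}\label{lem_gauss}
(1) Let $G\sim\mathcal N_d(m,\Sigma)$, $\lambda\in\R^d$, $\Lambda=\lambda\cdot(G-m)$ and $v=\Sigma\lambda$. If $F$ and its directional derivative $\partial_vF$ are continuous with exponential growth, then
\begin{equation}\label{ibp}
\E[\Lambda F(G)]=\E[\partial_vF(G)].
\end{equation}
(2) Let $G^\theta\sim\mathcal N_d(m,(1-\theta)\Sigma^0+\theta\Sigma^1)$ for $\theta\in[0,1]$. If $F$ is $\mathcal C^2$ and its derivatives of order $0$, $1$ and $2$ have exponential growth, then
\begin{equation}\label{interp}
\E[F(G^1)]-\E[F(G^0)]=\frac12\int_0^1\sum_{r,s=1}^d(\Sigma^1_{rs}-\Sigma^0_{rs})\,\E[\partial_r\partial_sF(G^\theta)]\,d\theta .
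\end{equation}
\end{lemma}

\begin{proof}
(1) Comparing Laplace transforms shows that $\E[F(G+\varepsilon v)]=\E[F(G)e^{\varepsilon\Lambda-\varepsilon^2\E[\Lambda^2]/2}]$. We differentiate this identity at $\varepsilon=0$.

(2) Take $G^\theta=m+\sqrt{1-\theta}\,H^0+\sqrt\theta\,H^1$, where $H^0\sim\mathcal N_d(0,\Sigma^0)$ and $H^1\sim\mathcal N_d(0,\Sigma^1)$ are independent. The map $\theta\mapsto\E[F(G^\theta)]$ is continuous on $[0,1]$, and its derivative on $(0,1)$ is
\[
\frac12\sum_r\E\Bigl[\Bigl(\frac{H_r^1}{\sqrt\theta}-\frac{H_r^0}{\sqrt{1-\theta}}\Bigr)\partial_rF(G^\theta)\Bigr].
\]
Applying~\eqref{ibp} to the Gaussian vector $(H^0,H^1)$ gives~\eqref{interp}.
\end{proof}

\section{Technical proofs}\label{App_proofs}

\begin{proof}[Proof of Lemma~\ref{lem_cov}]
By convexity, it is enough to prove~\eqref{k_size} and~\eqref{holder} for $\theta\in\{0,1\}$. We then write $\tau_i$ for $\tau_i^\theta$, and note that $0\le\tau_i-\tau_j\le2(t_i-t_j)$. For $\beta\in(0,1]$ and $x,y\ge0$, we have $|x^\beta-y^\beta|\le|x-y|^\beta$, and
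\begin{equation}\label{elem}
|x^\beta-y^\beta|\le3h(x+h)^{\beta-1}\qquad\text{if }|x-y|\le h .
\end{equation}
Indeed, \eqref{elem} follows from the first inequality when $x\le2h$. When $x>2h$, it follows from the mean value theorem, since $x\wedge y\ge(x+h)/3$.

\noindent{\bf $\bullet$ Bounds on $k$.} Let $\omega_m=m_+^\alpha-(m-1)_+^\alpha$. We have
\[
k_{ij}=\sigma\int_{t_j}^{t_{j+1}}K(\tau_i-u)\,du=\frac{\sigma h^\alpha}{\Gamma(\alpha+1)}\,\omega_m,
\]
with $m=i-j$ if $\tau_i=t_i$ and $m=i-j-1$ otherwise. For $m\ge1$, we have $0\le\omega_m,\omega_{m-1}\le Cm^{\alpha-1}$ and $|\omega_m-\omega_{m-1}|\le Cm^{\alpha-2}$. This is clear for $m\le2$, and follows from the mean value theorem for $m\ge3$. We deduce~\eqref{k_size} and the second bound in~\eqref{offdiag}. Next, by~\eqref{elem},
\[
0\le\sum_{l<i}\delta k_{il}=\frac{\sigma\,(t_i^\alpha-(\tau_i^0)^\alpha)}{\Gamma(\alpha+1)}\le Ch\,t_{i+1}^{\alpha-1}\le Ch\,t_{i+1}^{2\alpha-2}.
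\]
Since $K$ is nonincreasing on $(0,\infty)$, we also have
\[
\sum_l|k_{il}-k_{jl}|\le\sigma\int_0^T|K(\tau_i-u)-K(\tau_j-u)|\,du\le\frac{2\sigma(\tau_i-\tau_j)^\alpha}{\Gamma(\alpha+1)}\le C(t_i-t_j)^{2\alpha-1}.
\]

\noindent{\bf $\bullet$ Bounds on $c$.} We have $\Cov(Z_s,Z_t)=\gamma(s\wedge t,|t-s|)$, where
\[
\gamma(s,r)=\frac{\sigma^2}{\Gamma(\alpha)^2}\int_0^su^{\alpha-1}(u+r)^{\alpha-1}\,du
\]
is continuous on $\R_+^2$. For $s,r>0$, we have $|\partial_s\gamma|\le Cs^{2\alpha-2}$. Moreover, $\partial_r\gamma=0$ if $\alpha=1$, and otherwise
\[
|\partial_r\gamma|\le C\int_0^\infty u^{\alpha-1}(u+r)^{\alpha-2}\,du=C'r^{2\alpha-2},
\]
with $C'<\infty$ because $2\alpha-3<-1$. Integrating these bounds gives
\begin{equation}\label{gamma}
|\gamma(s,r)-\gamma(\tilde s,\tilde r)|\le C\bigl(|s^{2\alpha-1}-\tilde s^{2\alpha-1}|+|r^{2\alpha-1}-\tilde r^{2\alpha-1}|\bigr).
\end{equation}
In passing from $c_{jl}$ to $c_{il}$, each argument of $\gamma$ moves by at most $\tau_i-\tau_j$. Hence $|c_{il}-c_{jl}|\le C(t_i-t_j)^{2\alpha-1}$, which completes the proof of~\eqref{holder}. Finally, for $j\le i$,
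\[
\delta c_{ij}=\gamma(t_j,t_i-t_j)-\gamma(\tau_j^0,\tau_i^0-\tau_j^0).
\]
The corresponding arguments differ by at most $h$, and the second arguments both vanish when $j=i$. Thus~\eqref{gamma} and~\eqref{elem} give the bounds on $\delta c$ in~\eqref{diag} and~\eqref{offdiag}.
\end{proof}

\end{document}
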